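\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbf{k}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ann}{Ann}

\begin{document}

\title[One-dimensional Gorenstein algebras via Nakayama's lemma]
{The construction of one-dimensional Gorenstein $\res$-algebras via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H10; Secondary 13H15, 13A30}

\begin{abstract}
Let $R$ be a power series ring or a polynomial ring over a field $\res$. Elias and Rossi characterized the finite $G$-admissible sets $\{H_1,\dots,H_{t+1}\}$ of divided power polynomials that can be completed to the inverse system of a one-dimensional Gorenstein quotient of $R$, and they described all such quotients. Their proof goes through standard bases and a degree bound for the equations of the tangent cone. We give a short proof that needs only Matlis duality and one application of Nakayama's lemma. It works over any field and for any system of generators, and it weakens the hypothesis $t\ge\dim_{\res}\langle H_1\rangle$ to the sharp condition $t>\deg H_1$. We also recover their accompanying theorem on standard bases, two parts of which need a correction.
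\end{abstract}

\maketitle

\section{Introduction}

Gorenstein ideals have a structure theorem up to codimension three \cite{BE77}. In higher codimension, one of the few systematic sources of examples is duality. Let $R$ be $\res[\![z_1,\dots,z_n]\!]$ or $\res[z_1,\dots,z_n]$, and let $\Gamma$ be the module of divided power polynomials. By Macaulay's theorem, every non-zero element of $\Gamma$ defines an Artinian Gorenstein quotient of $R$, and all of these quotients arise in this way \cite{Mac16}, \cite{IK99}.

Elias and Rossi \cite{ER17} carried this correspondence over to positive dimension. It was later extended to level algebras by Masuti and Tozzo \cite{MT}, and to Cohen--Macaulay algebras by Schulze and Tozzo \cite{ST}. In dimension one the single polynomial is replaced by an infinite sequence $H_1,H_2,\dots$, called $G$-admissible. The main theorem of \cite{ER21}, Theorem 3.4 there, returns to finite data: for $t\ge\dim_{\res}\langle H_1\rangle$ it tells when $H_1,\dots,H_{t+1}$ can be continued to such a sequence, and it lists the resulting Gorenstein ideals.\footnote{Statements of \cite{ER21} are quoted and numbered as in the arXiv version of January 2021.}

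The proof in \cite{ER21}, the only one we know, finds generators of a Gorenstein ideal $I$ by finding generators of its ideal of initial forms $I^*$. It rests on the correspondence of \cite{ER17}, on a theorem of Elias bounding the degrees of the generators of $I^*$, on a lifting theorem for standard bases \cite[Theorem 3.1]{ER21}, and on a descending induction \cite[Proposition 3.3]{ER21}.

In this paper we show that the tangent cone can be left out altogether. The ideal $I$ is controlled by its Artinian reduction $R/\ann_R(H_1)$, which is killed by the $t$-th power of the maximal ideal as soon as $t>\deg H_1$. Nakayama's lemma then shows that terms of order greater than $t$ play no role in generating $I$ (Lemma \ref{nak}). Together with a direct translation of $G$-admissibility (Proposition \ref{dictionary}), this proves the theorem, in a stronger form (Theorem \ref{main}). No result of \cite{ER17} or \cite{ER21} is assumed.

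The proof of the main theorem is complete at the end of Section 3. In Section 4 we deduce the lifting theorem for standard bases, including a proof of the degree bound. Its parts (i)--(iii) hold as stated in \cite{ER21}. Parts (iv) and (v), which are not used for the main theorem, do not, and we prove them in corrected form. Section 5 contains a counterexample to the uncorrected statements, together with two examples on the range of $t$.

\section{The inverse system in dimension one}

Let $\res$ be a field, let $P=\res[z_1,\dots,z_n]$, and let $R$ be either $\res[\![z_1,\dots,z_n]\!]$ or $P$. We write $\MM=(z_1,\dots,z_n)$. When $R=P$, all ideals, submodules and generators are understood to be homogeneous, and the graded forms of Matlis duality and Nakayama's lemma are used. The \emph{order} of a non-zero $f\in R$ is the largest $v$ with $f\in\MM^v$. An element $z\in\MM$ is \emph{regular modulo} $I$ if $I:z=I$.

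The module $\Gamma$ has the monomials $Z^L$, $L\in\mathbb N^n$, as a $\res$-basis. The ring $R$ acts on it by contraction: $z^K\circ Z^L=Z^{L-K}$, which is zero if $L-K$ has a negative entry. We write $\langle H\rangle=R\circ H$ and $I^\perp=\{F\in\Gamma\mid I\circ F=0\}$. We use the following classical facts.

\begin{itemize}
\item (Matlis) The maps $I\mapsto I^\perp$ and $M\mapsto\ann_R(M)$ are mutually inverse bijections between the ideals of $R$ and the submodules of $\Gamma$; see \cite[Theorems 3.2.13 and 3.6.17]{BH93}.
\item (Macaulay) The Artinian Gorenstein quotients of $R$ are the rings $R/\ann_R(H)$ with $0\ne H\in\Gamma$, and such a ring has length $\dim_{\res}\langle H\rangle$; see \cite{IK99}.
\item If $z$ is regular modulo $I$, then $R/I$ is Gorenstein of dimension one if and only if $R/(I+(z))$ is Artinian Gorenstein; see \cite[Proposition 3.1.19]{BH93}.
\end{itemize}

From now on $z$ is a fixed linear form. The next notion is due to Elias and Rossi.

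\begin{definition}\label{adm}
A finite or infinite sequence $H_1\neq0,H_2,\dots$ in $\Gamma$ is \emph{$G$-admissible} with respect to $z$ if, for all $l$ such that $H_{l+1}$ is defined,
\begin{enumerate}
\item[(1)] $z\circ H_1=0$ and $z\circ H_{l+1}=H_l$;
\item[(2)] $\ann_R(H_l)\circ H_{l+1}=\langle H_1\rangle$.
\end{enumerate}
For a sequence of length one we require only $z\circ H_1=0$. A \emph{completion} of a finite $G$-admissible set $\HH=\{H_1,\dots,H_{t+1}\}$ is a submodule of $\Gamma$ generated by an infinite $G$-admissible sequence that begins with $H_1,\dots,H_{t+1}$.
\end{definition}

For a submodule $M\subseteq\Gamma$ put $M[l]=\{F\in M\mid z^l\circ F=0\}$. If $M=I^\perp$, then $\ann_R(z\circ M)=I:z$ and $M[l]=(I+(z^l))^\perp$. Matlis duality therefore gives
\begin{align}
z\text{ is regular modulo }I&\iff z\circ M=M,\label{d1}\\
I+(z^l)=\ann_R(H)&\iff M[l]=\langle H\rangle.\label{d2}
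\end{align}
The use of surjectivity on the dual side to detect regular elements also appears in \cite{MT} and \cite{ST}. If (1) holds, then $z\circ(a\circ H_{l+1})=a\circ H_l$ for all $a\in R$, so condition (2) says precisely that
\begin{equation}\label{d3}
\langle H_{l+1}\rangle[1]=\langle H_1\rangle .
\end{equation}

\begin{lemma}\label{kernel}
Let $H_1,H_2,\dots$ be an infinite sequence in a submodule $M\subseteq\Gamma$ that satisfies {\rm(1)}. If $M[1]=\langle H_1\rangle$, then $M[l]=\langle H_l\rangle$ for all $l\ge1$.
\end{lemma}

\begin{proof}
By (1), $H_l\in M[l]$ for all $l$. Suppose that $M[l]=\langle H_l\rangle$ and let $F\in M[l+1]$. Then $z\circ F=a\circ H_l$ for some $a\in R$, so $F-a\circ H_{l+1}\in M[1]=\langle H_1\rangle\subseteq\langle H_{l+1}\rangle$.
\end{proof}

\begin{proposition}\label{dictionary}
Let $\HH=\{H_1,\dots,H_{t+1}\}$, $t\ge0$, be $G$-admissible, and let $I$ be an ideal of $R$. Then $I^\perp$ is a completion of $\HH$ if and only if
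\[
z\text{ is regular modulo }I\qquad\text{and}\qquad \ann_R(H_{t+1})=I+(z^{t+1}).
\]
In this case $\ann_R(H_l)=I+(z^l)$ for all $l$, and $R/I$ is Gorenstein of dimension one.
\end{proposition}

\begin{proof}
Let $M=I^\perp$. If $M$ is a completion, it is the ascending union of the modules $\langle H_l\rangle$. Hence $z\circ M=M$ by (1), and $M[1]=\langle H_1\rangle$ by \eqref{d3}. By \eqref{d1}, $z$ is regular modulo $I$. By Lemma \ref{kernel} and \eqref{d2}, $\ann_R(H_l)=I+(z^l)$ for all $l$. The case $l=1$ shows that $R/I$ is Gorenstein of dimension one.

Conversely, suppose that $z\circ M=M$ and $M[t+1]=\langle H_{t+1}\rangle$. The first equality lets us choose $H_{t+2},H_{t+3},\dots$ in $M$ satisfying (1). It also gives $M[1]=z^t\circ M[t+1]=\langle H_1\rangle$. So $M[l]=\langle H_l\rangle$ for all $l$ by Lemma \ref{kernel}, and \eqref{d3} follows. The $H_l$ generate $M$ because every element of $\Gamma$ is killed by a power of $z$.
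\end{proof}

\begin{remark}\label{corr}
If $R/I$ is Gorenstein of dimension one and $z$ is regular modulo $I$, then $I+(z)=\ann_R(H_1)$ for some $H_1\neq 0$. The case $t=0$ of the proposition shows that $I^\perp$ is generated by a $G$-admissible sequence. Thus the proposition contains the one-dimensional case of the correspondence in \cite{ER17}, as well as the $G$-admissible case of \cite[Proposition 3.3]{ER21}.
\end{remark}

We can now state the problem solved in \cite{ER21}.

\begin{question}\label{q}
When does a finite $G$-admissible set have a completion, and how are the corresponding Gorenstein ideals obtained from its last element?
\end{question}

\section{Completions in the local and in the graded case}

The answer comes from the following lemma. It uses the identity $I\cap(z)=zI$, which is the standard device for counting generators of an ideal modulo a regular element.

\begin{lemma}\label{nak}
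Let $z$ be regular modulo $I$, and suppose that $\MM^t\subseteq I+(z)$. If $K$ is an ideal with $K\subseteq I\subseteq K+\MM^{t+1}$, then $K=I$.
\end{lemma}

\begin{proof}
Since $\MM^{t+1}\subseteq\MM I+(z)$, every $f\in I$ can be written as $f=g+za$ with $g\in K+\MM I$. Then $za\in I$, so $a\in I$ and $za\in\MM I$. Thus $I=K+\MM I$, and Nakayama's lemma gives $I=K$.
\end{proof}

\begin{theorem}\label{main}
Let $\HH=\{H_1,\dots,H_{t+1}\}$ be $G$-admissible with respect to $z$, with $t>\deg H_1$. Let $h_1,\dots,h_r$ be the elements of order at most $t$ in any finite system of generators of $Q=\ann_R(H_{t+1})$. For $\alpha\in R^r$ put
\[
I_\alpha=(h_1+\alpha_1z^{t+1},\dots,h_r+\alpha_rz^{t+1}).
\]
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\HH$ has a completion.
\item[(ii)] $Q=(h_1,\dots,h_r)+(z^{t+1})$, and $z$ is regular modulo $I_\alpha$ for some $\alpha$.
\end{enumerate}
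When they hold, the completions of $\HH$ are exactly the modules $I_\alpha^\perp$ such that $z$ is regular modulo $I_\alpha$. For each of them, $R/I_\alpha$ is Gorenstein of dimension one and $Q=I_\alpha+(z^{t+1})$.
\end{theorem}

\begin{proof}
Let $M$ be a completion and let $I=\ann_R(M)$, so that $M=I^\perp$. By Proposition \ref{dictionary}, $z$ is regular modulo $I$, we have $Q=I+(z^{t+1})$, and
\[
I+(z)=\ann_R(H_1)\supseteq\MM^t,
\]
the inclusion because $t>\deg H_1$. As $h_i\in Q$, we can choose $\alpha_i$ with $h_i+\alpha_iz^{t+1}\in I$. The discarded generators of $Q$ lie in $\MM^{t+1}$, so
\[
I_\alpha\subseteq I\subseteq Q\subseteq(h_1,\dots,h_r)+\MM^{t+1}=I_\alpha+\MM^{t+1}.
\]
Lemma \ref{nak} gives $I=I_\alpha$. Hence $Q=I_\alpha+(z^{t+1})=(h_1,\dots,h_r)+(z^{t+1})$, and (ii) holds.

Conversely, assume (ii), and take any $\alpha$ such that $z$ is regular modulo $I_\alpha$. Then $Q=I_\alpha+(z^{t+1})$. By Proposition \ref{dictionary}, $I_\alpha^\perp$ is a completion and $R/I_\alpha$ is Gorenstein of dimension one.
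\end{proof}

\begin{remark}\label{compare}
Put $e=\dim_{\res}\langle H_1\rangle$. The modules $\MM^i\circ H_1$ with $0\le i\le\deg H_1$ are non-zero, so they form a strictly decreasing chain, and $e>\deg H_1$. Therefore \cite[Theorem 3.4]{ER21} is the special case of Theorem \ref{main} in which $\res$ is infinite, $t\ge e$, and the generators form a minimal standard basis of $Q$.
\end{remark}

\begin{remark}\label{graded}
In the graded case the $h_i$ are forms of degree at most $t$ in $I+(z^{t+1})$. They lie in $I$, and one takes $\alpha=0$. So $\HH$ has at most one homogeneous completion, and its annihilator is generated by the forms of degree at most $t$ in $Q$. For $t=\deg H_1+1$ this is the one-dimensional case of \cite[Proposition 4.2]{ER17}.
\end{remark}

\section{Standard bases and tangent cones}

In this section $\res$ is infinite, as in \cite{ER21}, and $R=\res[\![z_1,\dots,z_n]\!]$. The graded analogue of Theorem \ref{standard} below is immediate from Remark \ref{graded}.

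We write $f^*\in P$ for the initial form of $0\neq f\in R$, and $I^*$ for the ideal of $P$ generated by the initial forms of the elements of $I$. Thus $P/I^*$ is the associated graded ring of $R/I$, and the component $I^*_j$ depends only on $I+\MM^{j+1}$. A \emph{minimal standard basis} of $I$ is a system of generators whose initial forms minimally generate $I^*$.

The following bound is known. It is quoted in \cite{ER21} from work of Elias; see also \cite{Cho83} and \cite{Tru87}. We include a proof so that this section is self-contained too. The first step is a classical use of the blow-up (cf.\ \cite{Lip71}). The second repeats the argument of Lemma \ref{nak}, and is a variant of the proof of \cite[Proposition 1.3]{Eli07}.

\begin{proposition}\label{bound}
Let $z$ be regular modulo $I$, and suppose that $e=\dim_{\res}R/(I+(z))$ is finite and positive. Then $I^*$ is generated in degrees at most $e$.
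\end{proposition}

\begin{proof}
Let $\mm$ be the maximal ideal of $A=R/I$. Since $\res$ is infinite, some linear form $x$ is a parameter of the one-dimensional ring $P/I^*$. By Nakayama's lemma, $\mm^{N+1}=x\mm^N$ for some $N$. In $A$ the element $x$ divides $z^{N+1}$, so it is regular.

We first show that $\mm^j=x\mm^{j-1}$ for $j\ge e$. The $A$-modules $V_j=x^{-j}\mm^j\subseteq A[1/x]$ form an ascending chain, satisfy $V_iV_j=V_{i+j}$, and are constant for $j\ge N$. So $C=V_N$ is a ring, isomorphic to $\mm^N$ as an $A$-module. Computing the length of $A/z\mm^N$ through $\mm^N$ and through $zA$ gives $\dim_{\res}C/zC=e$.

Let $W_j$ be the image of $V_j$ in $C/zC$. We have $1\in W_0$ and $W_{j+1}=W_1W_j$, so the chain $W_j$ grows strictly until it reaches $C/zC$. Hence $W_{e-1}=C/zC$, and $V_{e-1}=C$ by Nakayama's lemma. For $j\ge e$ we get $V_j=V_{j-1}$, as claimed.

Now let $j\ge e$. By the first step, $\MM^j=(I\cap\MM^j)+x\MM^{j-1}$. So every $f\in I\cap\MM^{j+1}$ can be written as $f=g+xa$ with $g\in\MM(I\cap\MM^j)$ and $a\in\MM^j$. Since $x$ is regular modulo $I$, we have $a\in I$. Thus $I\cap\MM^{j+1}=\MM(I\cap\MM^j)$, which gives $I^*_{j+1}=P_1I^*_j$.
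\end{proof}

\begin{theorem}\label{standard}
Let $R/I$ be Gorenstein of dimension one, let $z$ be regular modulo $I$, and let $H_1,H_2,\dots$ be a $G$-admissible sequence generating $I^\perp$. Let $t\ge e=\dim_{\res}\langle H_1\rangle$. Let $h_1,\dots,h_r$ be the elements of order at most $t$ in a minimal standard basis of $Q=\ann_R(H_{t+1})$, and put $J=(h_1,\dots,h_r)$.
\begin{enumerate}
\item[(i)] $Q^*_j=I^*_j$ for all $j\le t$.
\item[(ii)] There are $\alpha_i\in R$ with $g_i=h_i+\alpha_iz^{t+1}\in I$. For every such choice, $g_1,\dots,g_r$ is a minimal standard basis of $I$.
\item[(iii)] $Q=I+(z^{t+1})=J+(z^{t+1})$.
\item[(iv)] If $z$ is regular modulo $J$, then $R/J$ is Gorenstein of dimension one and $J^*=I^*$. In particular $R/J$ and $R/I$ have the same Hilbert function.
\item[(v)] If $h_1,\dots,h_s$ generate $J$, then $g_1,\dots,g_s$ generate $I$. If moreover $z$ is regular modulo $J$ and the first system is minimal, then so is the second.
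\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{compare}, $t>\deg H_1$. The proof of Theorem \ref{main} therefore gives (iii), the existence of the $\alpha_i$, and the equality $I=(g_1,\dots,g_r)$ for every choice of them. From (iii) we get
\begin{equation}\label{trunc}
I+\MM^{t+1}=Q+\MM^{t+1}=J+\MM^{t+1},
\end{equation}
which proves (i).

(ii) The forms $g_i^*=h_i^*$ minimally generate the ideal generated by the $Q^*_j$ with $j\le t$. Since $I+(z)=\ann_R(H_1)$ has colength $e\le t$, this ideal is $I^*$ by (i) and Proposition \ref{bound}.

(iv) By (iii) and Proposition \ref{dictionary}, $J^\perp$ is also a completion of $\{H_1,\dots,H_{t+1}\}$, and $R/J$ is Gorenstein of dimension one. Applying (ii) to $J$, with $\alpha=0$, gives $J^*=(h_1^*,\dots,h_r^*)=I^*$.

(v) Let $T\subseteq\{1,\dots,r\}$. We have $g_i\equiv h_i$ modulo $\MM^{t+1}$. So if the $h_i$ with $i\in T$ generate $J$, then \eqref{trunc} and Lemma \ref{nak} show that the $g_i$ with $i\in T$ generate $I$. If $z$ is regular modulo $J$, then the lemma applies to $J$ as well, because $J+(z)=I+(z)$, and it gives the converse implication. Both assertions follow.
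\end{proof}

\begin{remark}\label{correction}
Parts (i)--(iii) are those of \cite[Theorem 3.1]{ER21}. There, (iv) and (v) are asserted whenever $z$ is superficial for $R/I$, and the regularity of $z$ modulo $J$ is part of the conclusion of (iv). Example \ref{counter} shows that this regularity can fail. Theorem \ref{standard} shows that it is the only obstruction, and that superficiality is not needed.

The regularity can always be achieved by a suitable choice of the basis, since replacing each $h_i$ by $g_i$ gives $J=I$. It holds for every choice when $r=n-1$, because then $h_1,\dots,h_r,z$ is a system of parameters of $R$.
\end{remark}

\section{Examples}

The first two examples concern the range of $t$ in Theorem \ref{main}.

\begin{example}
The condition $t>\deg H_1$ cannot be weakened. Let $R=\res[\![y,z]\!]$, let $s\ge1$, and put $H_l=Y^sZ^{l-1}$. Then $\ann_R(H_l)=(y^{s+1},z^l)$, and the sequence is $G$-admissible. For $t=s=\deg H_1$, the ideal $Q=(y^{s+1},z^{s+1})$ has no element of order at most $t$. So (i) holds and (ii) fails.
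\end{example}

\begin{example}
The semigroup rings studied in \cite[Section 5]{ER21} are defined by the ideals $(xz-y^3,\,z^b-x^{2b+1})\subseteq\res[\![x,y,z]\!]$, $b\ge2$. With respect to the linear form $x$ one has $H_1=Y^2Z^{b-1}$, so $e=3b$ and $\deg H_1=b+1$. Theorem \ref{main} applies from $t=b+2$ on, while \cite[Theorem 3.4]{ER21} requires $t\ge3b$.
\end{example}

The last example justifies the additional hypothesis in Theorem \ref{standard}(iv),(v). It is an instance of the fact that truncating the generators of an ideal can change its height; see \cite{Dua}, where an example of this is credited to Quy and Rossi.

\begin{example}\label{counter}
In $R=\res[\![x,y,z]\!]$ let
\[
h_1=xy-z^4,\qquad h_2=x^2+xz^2-y^3,\qquad h_3=y^4-xz^4,\qquad I=(h_1,h_2).
\]
The ideal $I+(z)=(xy,x^2-y^3,z)=\ann_R(X^2+Y^3)$ has colength $5$. Thus $R/I$ is a one-dimensional complete intersection, $z$ is regular modulo $I$, and $e=5$. Take $t=5$, so that $Q=I+(z^6)$ has colength $30$. The identity
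\begin{equation}\label{syz}
h_3-z^6=(x+z^2)h_1-yh_2
\end{equation}
shows that $h_3\in Q$ and that $I^*\supseteq(xy,x^2,y^4)$. Hence $z$ is a parameter of $P/I^*$. Its annihilator in $P/I^*$ then has finite length, which means that $z$ is superficial for $R/I$.

The ideal $(xy,x^2,y^4,z^6)$ is contained in $Q^*$ and has colength $30$, so it equals $Q^*$. Therefore $h_1,h_2,h_3,z^6$ is a minimal standard basis of $Q$. It is even reduced: no term of any $h_i$, other than the initial one, lies in $Q^*$. Its elements of order at most $5$ are $h_1,h_2,h_3$.

By \eqref{syz}, the ideal $J=(h_1,h_2,h_3)$ contains $z^6$, so $J=Q$ and $R/J$ is Artinian. Also, $J$ has height three and is therefore minimally generated by $h_1,h_2,h_3$, whereas $I$ has two generators. So parts (iv) and (v) of \cite[Theorem 3.1]{ER21} both fail here.

The argument given there takes all the rings $R/I_{a^{t+1}\alpha}$, with $0\ne a\in\res$, to be isomorphic to $R/I$. In this example, with $\alpha=(0,0,-1)$, they are the rings $R/(I+((1-a^6)z^6))$, which are Artinian unless $a^6=1$.
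\end{example}

\end{document}
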